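\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\newcommand{\fsm}{f_\text{SM}}
\newcommand{\weff}{w_\text{eff}}

\begin{document}

\begin{center}
{\Large\bf Exact Fourier coefficients of the dilepton azimuthal correlation in $t\bar t$ production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The distribution of the laboratory-frame azimuthal separation $\phi$ between the two leptons in $t\bar t$ events is commonly predicted by simulation, and has been parameterised with three numerically determined Fourier coefficients. We obtain all the coefficients analytically, as averages of Legendre functions over the top transverse momenta. The result holds in the narrow width approximation for any production mechanism, spin state and recoil. We use it to derive the optimal bound on the error of the truncated series for a given top $p_T$ spectrum. For back-to-back pairs we prove that the distribution measures exactly one function, an effective $p_T$ spectrum into which the whole spin correlation is absorbed. In particular, a sample in which two thirds of the pairs are entangled can have the same distribution as an uncorrelated one. We also give the exact dependence on anomalous top decays, and extend the closed form to lepton acceptance cuts.
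\end{abstract}

\section{Introduction}

Top quarks decay before strong interactions can depolarise them. The spin state of a $t\bar t$ pair produced at the Large Hadron Collider (LHC) is therefore imprinted on its decay products. If $\hat\ell_\pm$ is the direction of the charged lepton $\ell^\pm$ in the rest frame of its parent, and $\vec P$ the polarisation of the latter, rotational invariance gives
\begin{equation}
\frac{1}{\Gamma}\frac{d\Gamma}{d\Omega_\pm}=\frac{1}{4\pi}\left(1\pm\alpha_\pm\,\vec P\cdot\hat\ell_\pm\right)\,,\qquad |\alpha_\pm|\leq 1\,,
\label{ec:dec}
\end{equation}
with $\alpha_\pm=1$ at the tree level in the Standard Model (SM). The difference $\phi\in[0,\pi]$ between the laboratory azimuths $\phi_\pm$ of the two leptons is sensitive to the spin correlation and needs no event reconstruction~\cite{MP}. It has been precisely measured by the ATLAS and CMS Collaborations~\cite{ATLAS,CMS}. The strength $\fsm$ of the correlation relative to the SM is extracted by interpolating linearly between a SM template and an uncorrelated one, and ATLAS found $\fsm\simeq 1.25$.

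Aguilar-Saavedra~\cite{AS} proposed to describe this distribution by its Fourier coefficients,
\begin{equation}
\frac{1}{\sigma}\frac{d\sigma}{d\phi}=\frac{1}{\pi}+\sum_{n=1}^\infty a_n\cos n\phi\,.
\label{ec:fou}
\end{equation}
He computed the first four by Monte Carlo at next-to-leading order (NLO), observed that three are enough in the SM, and fitted their dependence on two anomalous couplings. The relation of the $a_n$ to the spin density matrix was left undetermined, because of the boosts involved. Since then the distribution has been calculated at next-to-next-to-leading order (NNLO) in QCD~\cite{NNLO1,NNLO2} and with electroweak corrections~\cite{FTV}, and threshold effects on spin observables have been studied~\cite{NRR,Cota}. These predictions are numerical. Ref.~\cite{NNLO1} stresses that spin and kinematics are mixed in this observable, and compares simulations with and without correlation to separate them. The analytical results we know of concern a single boosted top quark, where polarisation and boost are seen to compete~\cite{GRRS}, or azimuthal angles defined in the top rest frames~\cite{BT}. To our knowledge, neither a formula for the $a_n$ nor a bound on the neglected terms has been given.

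In section~\ref{sec:2} we obtain every $a_n$ in closed form as a functional of the production density matrix. The key observation is that the top spin acts on the lepton distribution as a derivative with respect to the top velocity. In section~\ref{sec:3} we replace the numerical evidence for truncating (\ref{ec:fou}) by an optimal error bound. In section~\ref{sec:4} we determine precisely what the distribution measures for back-to-back pairs. Section~\ref{sec:5} deals with new physics in the decay, where our formula can be compared with the simulations of Ref.~\cite{AS}, and section~\ref{sec:6} with lepton cuts. We discuss the scope of the results in section~\ref{sec:7}.

\section{Computing the Fourier coefficients}
\label{sec:2}

We treat the top quarks, of mass $m$, in the narrow width approximation, and take the leptons massless. Until section~\ref{sec:6} there are no cuts on the decay products. The production process is arbitrary, and may include any additional radiation and any selection on the top momenta. For given momenta the spin state is
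\begin{equation}
\varrho=\frac14\left(1\otimes 1+P_i\,\sigma_i\otimes 1+\bar P_j\,1\otimes\sigma_j+C_{ij}\,\sigma_i\otimes\sigma_j\right)\,,
\end{equation}
and the lepton directions have density $\text{Tr}[\varrho\,(1+\alpha_+\vec\sigma\cdot\hat\ell_+)\otimes(1-\alpha_-\vec\sigma\cdot\hat\ell_-)]/(4\pi)^2$. Bars denote antiquark quantities, and $\langle\,\cdot\,\rangle$ the average over the $t$ and $\bar t$ momenta.

For a top quark with rapidity $Y$, azimuth $\psi$ and transverse mass $m_T=(m^2+p_T^2)^{1/2}$ we define
\begin{equation}
u=\frac{p_T}{m}=\sinh\eta=\frac{1}{\sinh\xi}\,,\qquad \gamma=\frac{m_T}{m}=\cosh\eta\,,\qquad v=u^2\,.
\end{equation}
Its four-velocity is $U=(\gamma\cosh Y,\,u\cos\psi,\,u\sin\psi,\,\gamma\sinh Y)$. As spin axes we take the orthonormal four-vectors $e_i=\nabla_iU$, with
\begin{equation}
\nabla_x=\partial_\eta\,,\qquad \nabla_y=u^{-1}\partial_\psi\,,\qquad \nabla_z=\gamma^{-1}\partial_Y\,.
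\end{equation}
These are the radial, tangential and beam directions, carried to the rest frame by a longitudinal boost followed by a transverse one. The antiquark has its own axes, defined in the same way.

A lepton with transverse momentum $\ell_T$, rapidity $y_\ell$ and azimuth $\phi_\ell$ has rest-frame energy $E=\ell\cdot U=\ell_TX$, where
\begin{equation}
X=\gamma\cosh(y_\ell-Y)-u\cos(\phi_\ell-\psi)\,.
\end{equation}
Its rest-frame direction is $\hat\ell_i=-\ell\cdot e_i/E=-\nabla_iX/X$. The invariance of the phase space, $E\,dE\,d\Omega=\ell_T\,d\ell_T\,dy_\ell\,d\phi_\ell$, gives $d\Omega=dy_\ell\,d\phi_\ell/X^2$. Therefore
\begin{equation}
(1\pm\alpha_\pm\vec\sigma\cdot\hat\ell\,)\,\frac{d\Omega}{4\pi}=\left(1\pm\frac{\alpha_\pm}{2}\,\vec\sigma\cdot\vec\nabla\right)\frac{dy_\ell\,d\phi_\ell}{4\pi X^2}\,.
\label{ec:key}
\end{equation}
(The function $X^{-2}$ is the familiar Poisson kernel of the hyperboloid of velocities~\cite{Helgason}.) All the spin terms then follow by differentiation from the unpolarised moments
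\begin{equation}
\int\frac{dy_\ell\,d\phi_\ell}{4\pi X^2}\,e^{in\phi_\ell}=e^{in\psi}A_n(u)\,.
\label{ec:Adef}
\end{equation}
These do not depend on $Y$, so $\sigma_z$ drops out.

To evaluate (\ref{ec:Adef}) for $n\geq1$ we set $Y=\psi=0$ and write $X=u(\cosh\tau-\cos\phi_\ell)$, with $\cosh\tau=\cosh\xi\cosh y_\ell$. Differentiating
\[
\int_0^{2\pi}\frac{\cos n\phi_\ell\;d\phi_\ell}{\cosh\tau-\cos\phi_\ell}=\frac{2\pi e^{-n\tau}}{\sinh\tau}
\]
with respect to $\tau$, we get
\begin{equation}
A_n=\sinh^2\xi\int_0^\infty dy_\ell\;e^{-n\tau}\,\frac{n\sinh\tau+\cosh\tau}{\sinh^3\tau}\,.
\end{equation}
With dots for derivatives in $y_\ell$, one has $\dot\tau^2=1-\sinh^2\xi/\sinh^2\tau$ and $\ddot\tau=\sinh^2\xi\cosh\tau/\sinh^3\tau$. The integrand, including the prefactor, is thus $ne^{-n\tau}$ plus the derivative of $\dot\tau e^{-n\tau}$, which vanishes at both ends. Hence
\begin{equation}
A_n=n\int_0^\infty e^{-n\tau}\,dy_\ell=n\int_\xi^\infty\frac{e^{-n\tau}\sinh\tau\;d\tau}{\sqrt{\sinh^2\tau-\sinh^2\xi}}\,.
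\label{ec:Aint}
\end{equation}
We now use two standard properties of the Legendre functions of the second kind~\cite{Erdelyi}. For $\zeta=\cosh2\xi$ and $\nu>-1$,
\begin{equation}
Q_\nu(\zeta)=\int_\xi^\infty\frac{e^{-(2\nu+1)\tau}\,d\tau}{\sqrt{\sinh^2\tau-\sinh^2\xi}}\,,
\end{equation}
and for $\nu>0$ the recurrence relations for the derivative give
\begin{equation}
\frac{d}{d\zeta}\left(Q_{\nu-1}\mp Q_\nu\right)=-\nu\,\frac{Q_{\nu-1}\pm Q_\nu}{\zeta\pm1}\,.
\label{ec:rec}
\end{equation}
Defining $B_n=\frac12\,\partial_\eta A_n$ and $D_n=nA_n/(2u)$, and using $d\zeta/d\eta=-4\gamma/u^3$, we arrive at
\begin{align}
A_n&=\frac n2\left[Q_{n/2-1}(\zeta)-Q_{n/2}(\zeta)\right]\,,\notag\\
B_n&=\frac{n^2}{4u\gamma}\left[Q_{n/2-1}(\zeta)+Q_{n/2}(\zeta)\right]\,,\qquad\qquad \zeta=1+\frac{2m^2}{p_T^2}\,,\notag\\
D_n&=\frac{n^2}{4u}\left[Q_{n/2-1}(\zeta)-Q_{n/2}(\zeta)\right]\,.
\label{ec:ABD}
\end{align}
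All three are positive. In terms of the complete elliptic integrals $\mathbf K$, $\mathbf E$ of modulus $\beta=p_T/m_T$, the lowest orders are
\begin{align}
&A_1=\frac{\mathbf E-(1-\beta^2)\mathbf K}{\beta}\,,\qquad A_2=1-\frac{\log(1+v)}{v}\,,\notag\\
&A_3=\frac{(8-7\beta^2)\mathbf E-(1-\beta^2)(8-3\beta^2)\mathbf K}{\beta^3}\,.
\end{align}

The coefficient $a_n$ is $2/\pi$ times the real part of the mean of $e^{in(\phi_+-\phi_-)}$. Applying (\ref{ec:key}) to each lepton, and writing $\delta=\psi-\bar\psi$, we find
\begin{align}
&a_n=\frac2\pi\,\text{Re}\left\langle e^{in\delta}\,\text{Tr}\left[\varrho\;T_n\otimes\bar T_n\right]\right\rangle\,,\notag\\
&T_n=A_n+\alpha_+(B_n\sigma_x+iD_n\sigma_y)\,,\qquad \bar T_n=\bar A_n-\alpha_-(\bar B_n\sigma_x-i\bar D_n\sigma_y)\,.
\label{ec:master}
\end{align}

In $pp$ collisions with parity-conserving production, the reflection that exchanges the two beams is a symmetry. It leaves the transverse momenta unchanged and, spin being an axial vector, reverses the $x$ and $y$ components of both polarisations. If the selection also respects this reflection, the polarisation terms average to zero. We assume so from now on, unless otherwise stated. Then
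\begin{align}
a_n={}&a_n^\text{unc}+\alpha_+\alpha_-\,a_n^\text{spin}\,,\qquad a_n^\text{unc}=\frac2\pi\left\langle A_n\bar A_n\cos n\delta\right\rangle\,,\notag\\
a_n^\text{spin}={}&-\frac2\pi\left\langle(B_n\bar B_nC_{xx}+D_n\bar D_nC_{yy})\cos n\delta\right\rangle\notag\\
&-\frac2\pi\left\langle(B_n\bar D_nC_{xy}-D_n\bar B_nC_{yx})\sin n\delta\right\rangle\,.
\label{ec:main}
\end{align}
This is our main formula, and it is valid to all orders in QCD for the production. With these axes only four of the nine correlation coefficients contribute. As a check, at $u=0$ the only non-zero kernels are $B_1=D_1=\pi/8$. A singlet at rest therefore gives a distribution proportional to $1+(\pi/4)^2\cos\phi$, with the factor known for rest-frame azimuthal correlations~\cite{BT}.

We will need two identities that do not contain $n$ explicitly. From the definitions and (\ref{ec:rec}),
\begin{equation}
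\partial_\eta(uD_n)=nB_n\,,\qquad \partial_\eta(u\gamma B_n)=n\gamma D_n\,.
\end{equation}
It follows that $\partial_\eta(u\gamma A_nB_n)=2u\gamma(B_n^2+D_n^2)$. It also follows that $\gamma^2\partial_\eta(u^2D_n^2)=\partial_\eta(u^2\gamma^2B_n^2)$, whence $\partial_\eta[u^2\gamma(D_n^2-B_n^2)]=u^3(B_n^2+D_n^2)$. Changing variable with $\partial_\eta=2u\gamma\,\partial_v$, and integrating the last relation from $v=0$,
\begin{align}
D_n^2+B_n^2&=\frac12\,\frac{d}{dv}\left[v(1+v)\frac{dA_n^2}{dv}\right]\,,\label{ec:id1}\\
D_n^2-B_n^2&=\frac{1}{2v\sqrt{1+v}}\int_0^v\frac{v'\,dv'}{\sqrt{1+v'}}\,(D_n^2+B_n^2)(v')\,.\label{ec:id2}
\end{align}

\section{Accuracy of the truncated series}
\label{sec:3}

Let $S_n=A_n^2+B_n^2+D_n^2$, and let $\langle\,\cdot\,\rangle_1$ be the average over the one-particle $p_T$ spectrum, with $t$ and $\bar t$ weighted equally. For any density matrix, $|a_iC_{ij}b_j|\leq1$ for real unit vectors $a$ and $b$. The real matrix $C$ thus has operator norm at most one, also when acting on complex vectors. The spin term in (\ref{ec:main}) is $C$ contracted with $(B_n,iD_n,0)$ and $(\bar B_n,-i\bar D_n,0)$, up to a phase and a real part. By the Cauchy-Schwarz inequality,
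\[
\frac\pi2\,|a_n|\leq\left\langle A_n\bar A_n+\sqrt{B_n^2+D_n^2}\,\sqrt{\bar B_n^2+\bar D_n^2}\right\rangle\leq\left\langle\sqrt{S_n\bar S_n}\right\rangle\leq\langle S_n\rangle_1\,.
\]
Consequently, for every $\phi$, spin state and recoil distribution,
\begin{equation}
\left|\frac1\sigma\frac{d\sigma}{d\phi}-\frac1\pi-\sum_{n=1}^Na_n\cos n\phi\right|\leq\epsilon_N\equiv\frac2\pi\sum_{n>N}\langle S_n\rangle_1\,.
\label{ec:bound}
\end{equation}

This bound cannot be improved for any $p_T$ spectrum. Take back-to-back pairs ($u=\bar u$, $\delta=\pi$) with that spectrum, in the Bell state $C_{ij}=-\delta_{ij}$, and $\alpha_\pm=1$. Then (\ref{ec:main}) gives $a_n=(2/\pi)(-1)^n\langle S_n\rangle_1$, and (\ref{ec:bound}) is an equality at $\phi=\pi$ for all $N$.

If the production violates parity, (\ref{ec:bound}) holds with $2\epsilon_N$ on the right. Indeed, the singular values of $T_n$ are $|(A_n^2+\alpha_+^2D_n^2)^{1/2}\pm\alpha_+B_n|$, so that $\|T_n\|^2\leq2S_n$ in (\ref{ec:master}), and likewise for $\bar T_n$.

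The bound has an elementary envelope. Equation (\ref{ec:id2}) shows that $B_n\leq D_n$. Since $d\xi/d\eta=-1/u$, we have $\partial_\eta\log(A_ne^{n\xi})=2(B_n-D_n)/A_n\leq0$. The product $A_ne^{n\xi}$ therefore decreases with $p_T$. According to (\ref{ec:Aint}), it tends to one at large $p_T$, and at $p_T\to0$ it tends to
\begin{equation}
\kappa_n=n\int_0^\infty\frac{dy}{\cosh^ny}=\sqrt\pi\;\frac{\Gamma(n/2+1)}{\Gamma(n/2+1/2)}\,,
\end{equation}
which grows like $\sqrt n$. Using $e^{-2\xi}=(m_T-m)/(m_T+m)$, we obtain
\begin{equation}
\left(\frac{m_T-m}{m_T+m}\right)^n\leq S_n\leq\kappa_n^2\left(1+\frac{n^2m^2}{2p_T^2}\right)\left(\frac{m_T-m}{m_T+m}\right)^n\,.
\label{ec:env}
\end{equation}
Three consequences are worth noting.
\begin{enumerate}
\item The series converges geometrically. If the spectrum ends at $m_T^\text{max}$, then $\epsilon_N^{1/N}$ tends to $(m_T^\text{max}-m)/(m_T^\text{max}+m)$.
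\item The right-hand side of (\ref{ec:env}) increases with $p_T$ as long as $\gamma<n$. Summing it over $n\geq4$, the error of the third-order expansion is below $0.6\%$ of the mean value $1/\pi$ for any sample with $p_T\leq m/2$. It is below $16\%$ for any sample with $p_T\leq m$.
\item Three terms do not suffice in general. At $p_T=m$, Eqs.~(\ref{ec:ABD}) give $A_4=0.0685$, $B_4=0.128$ and $D_4=0.137$, so that $\pi a_4$ can reach $8\%$. The inclusive SM value at 13 TeV is about $0.6\%$~\cite{AS}. The accuracy observed there is not guaranteed by the size of the top boosts alone, and should be rechecked with (\ref{ec:main}) for other spin states or boosted selections.
\end{enumerate}

\section{Effect of the top transverse momentum spectrum}
\label{sec:4}

At leading order (LO) the pair is back to back in the transverse plane. This is so in the SM and in the presence of new physics, such as the chromomagnetic moment considered in Ref.~\cite{AS}. Let $w(v)$ be the normalised distribution of $v=p_T^2/m^2$, and $C_{xx}(v)$, $C_{yy}(v)$ the correlations averaged at fixed $v$. Equation (\ref{ec:main}) reduces to
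\begin{equation}
a_n=\frac2\pi(-1)^n\int_0^\infty dv\;w\left[A_n^2-\alpha_+\alpha_-\left(C_{xx}B_n^2+C_{yy}D_n^2\right)\right]\,.
\label{ec:LO}
\end{equation}
The known density matrices in the helicity basis $(\hat k,\hat r,\hat n)$~\cite{BHS} can be used here after a rotation. If the top quark has energy $E_t$ and polar angle $\theta$ in the $t\bar t$ frame, and $\hat r$ points to the side of the beam from which $\theta$ is measured, then $e_y=\pm\hat n$ and $e_x=(E_t\sin\theta\,\hat k-m\cos\theta\,\hat r)/m_T$. The $x$ and $y$ axes of the antiquark have the opposite components.

We assume that $w$, $wC_{xx}$ and $wC_{yy}$ have two continuous derivatives, and vanish beyond some $v$, as they do at a finite collider energy. With $C_\pm=(C_{yy}\pm C_{xx})/2$, the spin term in (\ref{ec:LO}) is $C_+(D_n^2+B_n^2)+C_-(D_n^2-B_n^2)$. Inserting (\ref{ec:id2}) and exchanging the order of integration, its integral against $w$ becomes $\int dv\,G\,(D_n^2+B_n^2)$, with
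\begin{equation}
G(v)=w\,C_++\frac{v}{2\sqrt{1+v}}\int_v^\infty\frac{w(v')\,C_-(v')}{v'\sqrt{1+v'}}\,dv'\,.
\label{ec:G}
\end{equation}
Next we use (\ref{ec:id1}) and integrate by parts twice. The boundary terms vanish at $v=0$ because they carry a factor of $v$, while $dG/dv$ is at most logarithmic. The result is
\begin{equation}
a_n=\frac2\pi(-1)^n\int_0^\infty dv\;\weff\,A_n^2\,,\qquad
\weff=w-\frac{\alpha_+\alpha_-}{2}\,\frac{d}{dv}\left[v(1+v)\frac{dG}{dv}\right]\,.
\label{ec:weff}
\end{equation}
The function $\weff$ is the same for all $n$ and has unit integral, although it need not be positive. The full $\phi$ distribution is thus exactly that of uncorrelated top quarks with spectrum $\weff$. The mean of $v$ is shifted by $-\frac12\alpha_+\alpha_-\int dv\,(1+2v)\,G$. A singlet-like correlation, for which $G>0$, acts as a softening of the spectrum. This accounts analytically for the direction of the shift found in Ref.~\cite{AS} on reweighting the top $p_T$.

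The converse also holds: \emph{two such samples have the same $\phi$ distribution if and only if they have the same $\weff$}. To prove it, let $\mu(\xi)\,d\xi$ be the difference between the two effective spectra. It is integrable and supported on $\xi\geq\xi_0$ for some $\xi_0>0$. Suppose that $\int d\xi\,\mu A_n^2=0$ for all $n\geq1$. We write (\ref{ec:Aint}) as
\[
\frac{A_n}{n}=\int_\xi^\infty d\tau\;e^{-n\tau}\frac{h(\tau,\xi)}{\sqrt{\tau-\xi}}\,,\qquad
h(\tau,\xi)=\sinh\tau\left[\frac{\tau-\xi}{\sinh(\tau-\xi)\sinh(\tau+\xi)}\right]^{1/2},
\]
where $h$ is smooth for $\tau\geq\xi\geq\xi_0$. The square of this Laplace transform is $A_n^2/n^2=\int_{2\xi}^\infty dt\,e^{-nt}\rho(t,\xi)$, with
\begin{equation}
\rho(t,\xi)=\int_0^1\frac{ds}{\sqrt{s(1-s)}}\;h\big(\xi+s(t-2\xi),\xi\big)\,h\big(\xi+(1-s)(t-2\xi),\xi\big)\,.
\end{equation}
This kernel is positive and smooth for $t\geq2\xi\geq2\xi_0$, and $\rho(2\xi,\xi)=(\pi/2)\tanh\xi$. Now define the continuous function $H(t)=\int_{\xi_0}^{t/2}d\xi\,\rho(t,\xi)\mu(\xi)$. Because $A_1\leq1$, $e^{-t}H$ is integrable, and by hypothesis $\int dt\,e^{-nt}H=0$ for all $n\geq1$. Polynomials in $e^{-t}\in[0,1]$ are dense among continuous functions, so $H=0$. Differentiating in $t$,
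\begin{equation}
\frac\pi4\tanh(t/2)\,\mu(t/2)+\int_{\xi_0}^{t/2}d\xi\;\partial_t\rho(t,\xi)\,\mu(\xi)=0
\end{equation}
almost everywhere. On any bounded interval this gives $|\mu(\xi)|\leq\text{const}\times\int_{\xi_0}^\xi|\mu|$. Gronwall's inequality then forces $\mu=0$, which completes the proof.

If $w$ and $\alpha_+\alpha_-\neq0$ are known independently, the distribution therefore determines the function $G$ and nothing else about the spin state. If $w$ is not known, the ambiguity can be extreme. Consider, for $\alpha_\pm=1$,
\begin{equation}
w=\frac{2}{(1+v)^3}\,,\qquad C=\frac{1}{(1+v)^2}\,\text{diag}(1,1,-1)\,.
\end{equation}
This is a Bell state with weight $(1+v)^{-2}$ mixed with the unpolarised state. It is entangled when the weight exceeds $1/3$~\cite{Werner}, which happens for two thirds of the events. Here $G=2(1+v)^{-5}$ falls fast enough for the boundary terms at infinity to vanish, and (\ref{ec:weff}) gives
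\begin{equation}
\weff=\frac{2v^3+6v^2-14v+7}{(1+v)^6}\,.
\end{equation}
For $v\geq0$ the numerator has the minimum $25-\frac{40}{3}\sqrt{10/3}>0$, so $\weff$ is a true probability distribution. An uncorrelated sample with this spectrum reproduces every $a_n$ of the entangled one.

The spin correlation can also be absorbed in the presence of recoil. Let $W$ be the joint density of the two transverse momenta with respect to $u\,du\,d\psi\;\bar u\,d\bar u\,d\bar\psi$. By (\ref{ec:key}), the spin term is the operator $-\frac14\alpha_+\alpha_-C_{ij}\nabla_i\bar\nabla_j$ acting on the unpolarised kernel. Integration by parts, in the sense of distributions, shows that the $a_n$ are those of uncorrelated quarks with the density, possibly of indefinite sign,
\begin{equation}
W_\text{eff}=W-\frac{\alpha_+\alpha_-}{4}\sum_{i,j=x,y}d_i\bar d_j\,(WC_{ij})\,,
\end{equation}
where $d_xF=u^{-1}\partial_u(u\gamma F)$ and $d_yF=u^{-1}\partial_\psi F$. We do not claim uniqueness in this case.

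\section{Effect of new physics in the decay}
\label{sec:5}

The decay enters (\ref{ec:main}) only through the product $\alpha_+\alpha_-$. Any modification of it moves the distribution exactly along the one-parameter family used in the experimental fits, with
\begin{equation}
\fsm=\frac{\alpha_+\alpha_-}{(\alpha_+\alpha_-)_\text{SM}}\,.
\label{ec:fsm}
\end{equation}
In the full phase space the lepton energy spectrum plays no role, contrary to what was suggested in Ref.~\cite{AS}, because the aberration of a massless particle does not depend on its energy. This agrees with the known decoupling of lepton angular distributions from anomalous $tbW$ couplings at linear order~\cite{GRS,GPRS}. Beyond that order, one only has to insert the analysing powers, which are available for a general vertex~\cite{ASB}.

Let us apply this to the interaction studied in Ref.~\cite{AS}, which adds $h_L(p_t+p_b)^\mu P_L$ to the SM vertex $\gamma^\mu P_L$. We work at the tree level in the decay, with $m_b=0$ and an on-shell $W$ boson of mass $M$. The new term produces a right-handed $b$ quark, so it does not interfere with the SM. It couples only to longitudinal $W$ bosons, for which $|(p_t+p_b)\cdot\varepsilon|=(m^2-M^2)/M$. The spin-summed squared amplitudes are $h_L^2(m^2-M^2)^3/M^2$ for the new term and $(m^2-M^2)(m^2+2M^2)/M^2$ for the SM. The ratio of partial widths is thus
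\begin{equation}
R=h_L^2\,\frac{(m^2-M^2)^2}{m^2+2M^2}\,.
\end{equation}
By angular momentum conservation, the $W$ direction has analysing power $-1$ in the new contribution. In the $W$ rest frame, the cosine $c$ of the lepton helicity angle has density $\frac34(1-c^2)$. In the top rest frame that cosine becomes $(c+b)/(1+bc)$, with $b=(m^2-M^2)/(m^2+M^2)$. The lepton analysing power for this contribution is then
\begin{equation}
\alpha_h=-\frac34\int_{-1}^1dc\,(1-c^2)\,\frac{c+b}{1+bc}=\frac{3-5b^2}{2b^3}-\frac{3(1-b^2)^2}{4b^4}\log\frac{m^2}{M^2}\,.
\end{equation}
For $m=173$ GeV and $M=80.4$ GeV, $\alpha_h=-0.552$ and $R=1.28\,(100~\text{GeV}\times h_L)^2$. The dependence of all the coefficients, at any collider energy, is
\begin{equation}
a_n(h_L)=a_n^\text{unc}+\left(\frac{1+\alpha_hR}{1+R}\right)^2a_n^\text{spin}\,.
\label{ec:hL}
\end{equation}
This expression replaces the fitted polynomials of Ref.~\cite{AS}. Unlike them, it treats the production at the same order in the SM and new physics terms.

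Those polynomials provide a test with no free parameters. They are normalised with a fixed top width, so the rate should scale as $(1+R)^2$. Their quartic terms correspond to a coefficient $1.28$ in $R$ at both 8 and 13 TeV, as predicted. For the shape, let $a_n^{(0)}$ be the LO SM coefficient, and let $a_n^{(2)}$, $a_n^{(4)}$ be those of the $h_L^2$ and $h_L^4$ terms, each normalised to its own rate. According to (\ref{ec:hL}), $a_n^{(2j)}=a_n^\text{unc}+\alpha_h^j\,a_n^\text{spin}$, and therefore
\begin{equation}
\frac{a_n^{(0)}-a_n^{(4)}}{a_n^{(0)}-a_n^{(2)}}=1+\alpha_h=0.448\,.
\end{equation}
For the dominant coefficient $a_1$, the numbers in Ref.~\cite{AS} give $0.45$ at 8 TeV and $0.41$ at 13 TeV. For the much smaller $a_2$ they give $0.48$ and $0.66$. No errors are quoted for the individual fit coefficients, so we cannot assign a significance to the differences.

\section{Effect of lepton cuts}
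\label{sec:6}

With cuts the lepton energy does matter. In (\ref{ec:key}) we replace $1\pm\alpha_\pm\vec\sigma\cdot\hat\ell$ by the general form $[f_0(E)\pm f_1(E)\,\vec\sigma\cdot\hat\ell\,]\,dE$, and define $M_j(s)=\int dE\,E^sf_j(E)$. Consider the lepton weight $\ell_T^s\,e^{iqy_\ell+in\phi_\ell}$, with $\text{Re}\,s\geq0$, $q$ real and $n\geq0$. We have $\ell_T=E/X$ and $\nabla_iX^{-2-s}=(2+s)\,\hat\ell_i\,X^{-2-s}$. The mean weight is therefore represented by the spin operator
\begin{equation}
\left[M_0(s)\pm\frac{M_1(s)}{2+s}\,\vec\sigma\cdot\vec\nabla\right]e^{iqY+in\psi}A_n(u;s,q)\,,
\label{ec:Tcut}
\end{equation}
where $e^{iqY+in\psi}A_n(u;s,q)=\int dy_\ell\,d\phi_\ell\;e^{iqy_\ell+in\phi_\ell}/(4\pi X^{2+s})$.

The Laplacian on the hyperboloid is $\Delta=(u\gamma)^{-1}\partial_\eta u\gamma\,\partial_\eta+u^{-2}\partial_\psi^2+\gamma^{-2}\partial_Y^2$. It satisfies $\Delta X=3X$, and $|\vec\nabla X|^2=X^2$ because $\hat\ell$ is a unit vector. Hence $\Delta X^{-2-s}=s(s+2)X^{-2-s}$, and
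\begin{equation}
4\frac{d}{dv}\left[v(1+v)\frac{dA_n}{dv}\right]=\left[\frac{n^2}{v}+\frac{q^2}{1+v}+s(s+2)\right]A_n\,.
\end{equation}
Up to normalisation, this hypergeometric equation has a single solution regular at $v=0$. With $\lambda=1+(n+s)/2$, the leading term of the defining integral at small $u$ is
\[
\frac{\Gamma(2\lambda)}{\Gamma(2+s)}\,\frac{u^n}{2^{n+1}n!}\int_{-\infty}^\infty\frac{e^{iqy}\,dy}{\cosh^{2\lambda}y}\,.
\]
The remaining integral is $2^{2\lambda-1}\Gamma(\lambda+iq/2)\Gamma(\lambda-iq/2)/\Gamma(2\lambda)$, so that
\begin{align}
A_n(u;s,q)={}&\frac{2^s\,\Gamma(\lambda+iq/2)\,\Gamma(\lambda-iq/2)}{n!\;\Gamma(2+s)}\;u^n\gamma^{iq}\notag\\
&\times{}_2F_1\!\left(n+1-\lambda+\frac{iq}{2},\,\lambda+\frac{iq}{2};\,n+1;\,-v\right)\,.
\label{ec:Asq}
\end{align}
For $s=q=0$ this is another form of the $A_n$ in (\ref{ec:ABD}). The usual acceptance is a superposition of these weights,
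\begin{equation}
\theta(\ell_T-\ell_0)\,\theta(y_0-|y_\ell|)=\int_{\text{Re}\,s=c>0}\frac{ds}{2\pi is}\left(\frac{\ell_T}{\ell_0}\right)^s\int_{-\infty}^\infty dq\;\frac{\sin qy_0}{\pi q}\,e^{iqy_\ell}\,.
\end{equation}
The fiducial coefficients follow by taking the same superposition of (\ref{ec:Tcut}) for each lepton, with $\bar\psi\to-\bar\psi$ in the phase for $\ell^-$. One then traces with $\varrho$ and averages as in (\ref{ec:master}), and divides by the same average for $n=0$.

Two new features appear. First, a rapidity cut brings in the $z$ components of the spin, through $\nabla_z=iq/\gamma$. Second, lepton transverse momenta break the degeneracy of section~\ref{sec:4}. For instance, setting $n=q=0$ and $s=2$ in (\ref{ec:Asq}), the mean of $\ell_T^2$ is $\frac23M_0(2)(1+2\langle v\rangle)$. This involves the true spectrum $w$ rather than $\weff$.

\section{Discussion}
\label{sec:7}

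We have turned the Fourier parameterisation of the dilepton azimuthal correlation into an exact calculation. Equations (\ref{ec:ABD}) and (\ref{ec:main}) give every coefficient from the transverse momenta and four spin correlations of undecayed top quarks. Being linear in the production density matrix, they apply order by order in perturbation theory, and can serve as a check of NNLO programs and event generators. They also cover threshold contributions directly. For example, a singlet pair with negligible relative momentum, the simplest model of toponium, has $\delta=0$ and $C_{ij}=-\delta_{ij}$. For $\alpha_\pm=1$ it gives $a_n=(2/\pi)\langle S_n\rangle$, with $u=p_T^{t\bar t}/2m$.

For the interpretation of data, the main lesson is (\ref{ec:weff}). At LO and without cuts, no analysis of this distribution alone can tell a change of spin correlation from the corresponding change of the top $p_T$ spectrum, however many coefficients are measured. A value $\fsm\neq1$ points to spin effects only to the extent that the top kinematics is known independently.

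Our results do not include off-shell and non-factorisable corrections, or cuts on the $b$ jets and lepton isolation. The inequalities of section~\ref{sec:3} require a positive production density matrix, which a fixed-order truncation need not provide. They are worst-case bounds, and do not by themselves establish the accuracy of three terms in the inclusive SM sample. Numerical predictions for the LHC still require the average over the production cross section, which we have not carried out.

\begin{thebibliography}{99}
\bibitem{MP} G.~Mahlon and S.~J.~Parke, Phys.\ Rev.\ D {\bf 81} (2010) 074024 [arXiv:1001.3422].
\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C {\bf 80} (2020) 754 [arXiv:1903.07570].
\bibitem{CMS} CMS Collaboration, Phys.\ Rev.\ D {\bf 100} (2019) 072002 [arXiv:1907.03729].
\bibitem{AS} J.~A.~Aguilar-Saavedra, JHEP {\bf 09} (2018) 116 [arXiv:1806.07438].
\bibitem{NNLO1} A.~Behring, M.~Czakon, A.~Mitov, A.~S.~Papanastasiou and R.~Poncelet, Phys.\ Rev.\ Lett.\ {\bf 123} (2019) 082001 [arXiv:1901.05407].
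\bibitem{NNLO2} M.~Czakon, A.~Mitov and R.~Poncelet, JHEP {\bf 05} (2021) 212 [arXiv:2008.11133].
\bibitem{FTV} R.~Frederix, I.~Tsinikos and T.~Vitos, Eur.\ Phys.\ J.\ C {\bf 81} (2021) 817 [arXiv:2105.11478].
\bibitem{NRR} P.~Nason, E.~Re and L.~Rottoli, arXiv:2505.00096; E.~Re, arXiv:2611.09299.
\bibitem{Cota} A.~Cota Rodr\'{\i}guez, J.~A.~V.~Corral, A.~Paredes Sotelo and J.~A.~Murillo Quijada, arXiv:2609.36369.
\bibitem{GRRS} R.~M.~Godbole, K.~Rao, S.~D.~Rindani and R.~K.~Singh, JHEP {\bf 11} (2010) 144 [arXiv:1010.1458].
\bibitem{BT} M.~Baumgart and B.~Tweedie, JHEP {\bf 03} (2013) 117 [arXiv:1212.4888].
\bibitem{Helgason} S.~Helgason, {\it Groups and Geometric Analysis}, Academic Press (1984).
\bibitem{Erdelyi} A.~Erd\'elyi {\it et al.}, {\it Higher Transcendental Functions}, vol.~I, chapter III, McGraw-Hill (1953).
\bibitem{BHS} W.~Bernreuther, D.~Heisler and Z.~G.~Si, JHEP {\bf 12} (2015) 026 [arXiv:1508.05271].
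\bibitem{Werner} R.~F.~Werner, Phys.\ Rev.\ A {\bf 40} (1989) 4277.
\bibitem{GRS} R.~M.~Godbole, S.~D.~Rindani and R.~K.~Singh, JHEP {\bf 12} (2006) 021 [hep-ph/0605100].
\bibitem{GPRS} R.~M.~Godbole, M.~E.~Peskin, S.~D.~Rindani and R.~K.~Singh, arXiv:1809.06285.
\bibitem{ASB} J.~A.~Aguilar-Saavedra {\it et al.}, hep-ph/0605190; J.~A.~Aguilar-Saavedra and J.~Bernab\'eu, Nucl.\ Phys.\ B {\bf 840} (2010) 349 [arXiv:1005.5382].
\end{thebibliography}

\end{document}
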